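\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{construction}[thm]{Construction}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bm}{\mathbf{m}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title{The Tropical Superpotential for del Pezzo Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

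\begin{abstract}
A Fano polygon determines an affine manifold with singularities, on which the Gross--Siebert algorithm builds a structure of rays. We find all the chambers of this structure, for every Fano polygon. They are polygons computed by mutation, and rays are dense outside them. We show that the tropical superpotential of Carl--Pumperla--Siebert is a Laurent polynomial in the chambers and nowhere else. For a smooth del Pezzo surface it is a rigid maximally mutable Laurent polynomial in each chamber. This extends theorems of Prince from $\PP^2$ to all smooth del Pezzo surfaces, and to all orbifold del Pezzo surfaces with a toric degeneration.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The mirror of a del Pezzo surface has two familiar descriptions. In the first, one degenerates the surface to the toric surface $X_P$ defined by the spanning fan of a Fano polygon $P$. The mirror is then a Laurent polynomial with Newton polygon $P$, considered up to mutation~\cite{Overarching,CKPT}. In the second, one runs the Gross--Siebert algorithm~\cite{GS} on an affine manifold $B_P$ containing $P$. This produces a structure $\sS$ of rays. Counting the broken lines which end at a general point $p$ gives a formal series $W_p$, the \emph{tropical superpotential} of Carl--Pumperla--Siebert~\cite{CPS}. We recall these objects in \S\ref{sec:affine}.

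Prince~\cite{Prince} compared the two descriptions for $\PP^2$. He found a tree of triangular chambers in $\sS$, similar to the Fano triangles of the toric degenerations of $\PP^2$, and identified $W_p$ in each of them. He also showed that rays are dense outside these triangles, assuming a conjecture on rank two scattering diagrams. A proof of that conjecture is given by Gr\"afnitz--Luo~\cite{GL}, who attribute the symmetric case to Gross--Pandharipande and Reineke~\cite{GP}. Bousseau~\cite{Bousseau} interpreted the structure for $\PP^2$ in terms of stability conditions. Gross--Rezaee~\cite{GR} reproved the description of its triangles and analysed their complement in detail. A related diagram for $\PP^1\times\PP^1$ is studied in~\cite{LPR}.

In this article we treat every Fano polygon. Recall that $P$ is a \emph{T-polygon} if the lattice length of each edge is divisible by its height. These are the polygons for which $X_P$ is a $\Q$-Gorenstein degeneration of a smooth del Pezzo surface, and all ten families arise in this way~\cite{HP,KNP}. The remaining Fano polygons give degenerations of orbifold del Pezzo surfaces. Mutation of $P$ does not change the deformation class of $X_P$~\cite{Ilten,Overarching}.

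\begin{thm}
\label{thm:chambers}
Let $P$ be a Fano polygon. There is a subset $V\subset B_P$ with a decomposition into convex, possibly unbounded, polygons, called chambers, with the following properties.
\begin{enumerate}
\item No ray of $\sS$ meets the interior of a chamber. Every edge of a chamber is covered by rays and is shared with a second chamber. Every chamber is reached from the chamber $\fu_0$ containing $P$ by crossing finitely many edges.
\item Each chamber $\fu$ determines a Fano polygon $P_\fu$, with $P_{\fu_0}=P$, which mutates when an edge is crossed. Each edge of $\fu$ has the same inner normal as an edge of $P_\fu$. If $P$ is a T-polygon then $\fu$ is bounded. If in addition $P$ is a triangle then $\fu$ is a translate of a positive multiple of $P_\fu$.
\item The rays of $\sS$ are dense in $B_P\setminus V$.
\end{enumerate}
\end{thm}

The chambers are given by the explicit inequalities of Definition~\ref{def:seed}. The last sentence of (2) does not extend to all T-polygons. It already fails for the blow-up of $\PP^2$ in a point; see Example~\ref{ex:F1}.

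\begin{thm}
\label{thm:potential}
Let $P$ be a Fano polygon and let $p\in B_P$ be a general point.
\begin{enumerate}
\item If $p$ lies in a chamber $\fu$ then $W_p$ is a Laurent polynomial $W_\fu$ with Newton polygon $P_\fu$. The polynomials of adjacent chambers differ by an algebraic mutation. If $P$ is a T-polygon then $W_\fu$ is the rigid maximally mutable Laurent polynomial with Newton polygon $P_\fu$.
\item If $p\notin V$ then $W_p$ has infinitely many terms.
\end{enumerate}
\end{thm}

For $\PP^2$, Theorem~\ref{thm:chambers} and Theorem~\ref{thm:potential}(1) follow from the work cited above. To our knowledge Theorem~\ref{thm:potential}(2) is new even in that case.

The proof in~\cite{Prince} uses the tree of Markov triples. In general the chambers do not form a tree, and we need a different argument. We move the singularities of $B_P$ to infinity, following an idea of Kontsevich--Soibelman~\cite{KS} and Gross--Hacking--Keel~\cite{GHK}. This turns $\sS$ into a plane section of a cluster scattering diagram~\cite{GHKK}. For $\PP^2$ a section of this kind appears in~\cite{BDLP}. We then prove the following result, in which polygons play no role. Its terms are defined in \S\ref{sec:plane}.

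\begin{thm}
\label{thm:plane}
Let $\fD$ be the scattering diagram generated by finitely many lines of rational slope in $\R^2\setminus\{0\}$, oriented anticlockwise about the origin and carrying binomials with primitive exponents. Then the complement of the closure of the support of $\fD$ is the union of the interiors of its two-dimensional cells. Any two of these cells are joined by a finite chain of such cells in which consecutive members share an edge.
\end{thm}

Asai~\cite{Asai} has proved an analogous description of chambers for finite-dimensional algebras, in terms of silting objects. That description does not assert that the chambers can be reached by mutation.

To prove Theorem~\ref{thm:plane} we glue finitely many cells into a region whose boundary consists of walls of high order. If $p$ lies outside this region, a parity argument finds two boundary edges which meet and which pass on opposite sides of $p$. A ray leaving their common vertex then comes close to $p$. Theorem~\ref{thm:potential}(2) follows from density, positivity, and the invariance of the period of $W_p$.

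\section{Fano polygons and mutation}
\label{sec:polygons}

We write $u\wedge u'$ for the determinant of $u,u'\in\R^2$, and $[a]_+=\max(a,0)$. A \emph{Fano polygon} is a convex lattice polygon with primitive vertices and with $0$ in its interior. We orient its edges anticlockwise. An edge $e=[v,v']$ has a primitive direction $m_e$ and a height $r_e=v\wedge m_e>0$. Define integers $k_e$ and $a_e$ by
\[
v'-v=(k_er_e+a_e)\,m_e,\qquad 0\le a_e<r_e .
\]
Thus $P$ is a T-polygon when every $a_e$ vanishes. Let $\bm(P)$ be the multiset containing $k_e$ copies of $m_e$ for each edge $e$.

Given a primitive vector $m$, an integer $k\geq1$ and a sign $\epsilon$, the associated \emph{algebraic mutation}~\cite{ACGK} is
\begin{equation}
\label{eq:mutation}
z^\nu\longmapsto z^\nu\,(1+z^{-\epsilon m})^{-k\,\nu\wedge m}.
\end{equation}
Its effect on edges is well known; compare~\cite{KNP}.

\begin{lem}
\label{lem:edges}
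Suppose that \eqref{eq:mutation} takes a Laurent polynomial with Fano Newton polygon $Q$ to a Laurent polynomial with Newton polygon $Q'$. Then $Q'$ is Fano, and it is a T-polygon if $Q$ is. The multiset $\bm(Q')$ is obtained from $\bm(Q)$ by replacing $k$ copies of $m$ by $-m$, and every other element $m'$ by $m'+k[\epsilon\, m'\wedge m]_+m$.
\end{lem}

\begin{proof}
The polygon $Q'$ is Fano by \cite[Proposition~2]{ACGK}. The edge with direction $m$ is shortened by $k$ times its height, and the opposite face is lengthened by $k$ times its height. The edges with $\epsilon\, m'\wedge m<0$ are unchanged. The others are moved by the shear $\nu\mapsto\nu+\epsilon k(\nu\wedge m)m$.
\end{proof}

Call a Laurent polynomial \emph{$P$-divisible} if, for each edge $e$ of $P$ and each $h>0$, the sum of its terms with $\nu\wedge m_e=h$ is divisible by $(1+z^{m_e})^{k_eh}$. By \cite[\S3]{CKPT}, a T-polygon $P$ is the Newton polygon of a unique rigid maximally mutable Laurent polynomial $f_P$. This polynomial is $P$-divisible, has vertex coefficients $1$, and has constant term $0$. Its mutations are again rigid and maximally mutable. We use the following characterisation.

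\begin{lem}
\label{lem:unique}
Let $P$ be a T-polygon. A $P$-divisible Laurent polynomial $f$ with Newton polygon $P$, vertex coefficients $1$ and constant term $0$ is equal to $f_P$.
\end{lem}

\begin{proof}
Suppose $f\neq f_P$. Let $Q$ be the convex hull of $0$ and the exponents of $f-f_P$, and let $h_e$ be the maximum of $\nu\wedge m_e$ on $Q$. The face where this maximum is attained has lattice length at least $k_eh_e$, so $2\Area Q\ge\sum k_eh_e^2$. We also have $2\Area P=\sum k_er_e^2$, and twice the mixed area of $P$ and $Q$ is $\sum k_er_eh_e$. Minkowski's inequality gives
\[
\Big(\sum k_er_eh_e\Big)^2\ge 4\Area P\cdot\Area Q\ge\sum k_er_e^2\cdot\sum k_eh_e^2 .
\]
By the Cauchy--Schwarz inequality, equality holds throughout and $h_e=\lambda r_e$ for some $\lambda>0$. Hence $Q=\lambda P$. Since $Q\subset P$ misses the vertices of $P$ we have $\lambda<1$. This is impossible, as these vertices are primitive.
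\end{proof}

\section{Background on scattering diagrams}
\label{sec:plane}

Rays and broken lines travel against their exponents, so we put $\zeta^u=z^{-u}$ and call $u$ a \emph{velocity}. Crossing a wall with primitive velocity $m$ and function $f$ from left to right acts by $\zeta^u\mapsto\zeta^uf^{u\wedge m}$. A wall \emph{arrives} at each of its points other than its initial point.

Fix primitive vectors $m_1,\dots,m_n$, not necessarily distinct. For $c\in\R_{>0}^n$ and $\gamma=(\gamma^1,\dots,\gamma^n)\in\Z^n$ set
\[
\ell_i(x)=m_i\wedge x+c_i,\qquad \ell_\gamma=\sum\gamma^i\ell_i,\qquad m_\gamma=\sum\gamma^im_i,\qquad w(\gamma)=\ell_\gamma(0).
\]
We call $w(\gamma)$ the \emph{weight} of $\gamma$. The \emph{initial lines} are the lines $\{\ell_i=0\}$, with velocities $m_i$ and functions $1+t_i\zeta^{m_i}$. Let $\fD(c)$ be the consistent diagram obtained from them by adding rays. It is unique up to equivalence~\cite{KS}, and it is the diagram of Theorem~\ref{thm:plane}.

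Call $c$ \emph{generic} if $c_1,\dots,c_n$ are linearly independent over $\Q$. Consider the cluster scattering diagram~\cite{GHKK} of the form $m_\gamma\wedge m_{\gamma'}$ on $\Z^n$, with principal coefficients. For generic $c$ the map $x\mapsto(\ell_1(x),\dots,\ell_n(x))$ is transverse to it. The pullback is consistent and its only incoming walls are the initial lines, so the pullback is $\fD(c)$.

Now let generic parameters tend to an arbitrary $c$. Below any given weight we may pass to a subsequence along which the functions are constant and the initial points of the rays converge. The limit is consistent, so it is equivalent to $\fD(c)$. The positivity theorem \cite[Theorem~1.13]{GHKK} therefore gives the following facts for all $c$.

\begin{itemize}
\item[(D1)] Each added ray has a \emph{class} $\gamma\in\Z_{\ge0}^n$, support $b+\R_{\ge0}m_\gamma\subset\{\ell_\gamma=0\}$, and function $(1+t^\gamma\zeta^{m_\gamma})^d$ with $d\in\Z_{>0}$. Its class is a sum of classes of walls arriving at $b$, which are not all parallel. The number of walls below a given weight is bounded, locally uniformly in $c$.
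\item[(D2)] If generic parameters $c'$ tend to $c$, then any limit of points on walls of $\fD(c')$ of bounded weight lies on a wall of $\fD(c)$.
\end{itemize}

At a point $x$ of a wall of class $\gamma$ we have $x\wedge m_\gamma=w(\gamma)>0$. Thus every wall travels anticlockwise about the origin.

\begin{definition}
\label{def:seed}
A \emph{seed} is a basis $\bs=(\gamma_1,\dots,\gamma_n)$ of $\Z^n$ obtained from the standard basis by mutations. The mutation at $i$ is
\[
\gamma_i\mapsto-\gamma_i,\qquad \gamma_j\mapsto\gamma_j+[\epsilon_i\,m_{\gamma_j}\wedge m_{\gamma_i}]_+\gamma_i\quad(j\ne i),
\]
where $\epsilon_i$ is the sign for which $\epsilon_i\gamma_i\in\Z^n_{\ge0}$. The \emph{cell} of $\bs$ is
\[
\fu_\bs=\{x\in\R^2:\ell_{\gamma_j}(x)\ge0\text{ for all }j\}.
\]
The cell of the standard basis is denoted by $\fu_0$.
\end{definition}

The $\gamma_j$ are the $c$-vectors of cluster theory, and the vectors $m_{\gamma_j}$ are primitive. We recall the following from \cite[Theorems~1.24 and~2.13]{GHKK}; see also \cite[\S6.6]{Nakanishi}. The signs $\epsilon_j$ exist. The cones dual to the seeds form a simplicial fan, the cluster complex. No wall meets the interior of a maximal cone, and the facet normal to $\gamma_j$ carries the binomial of class $\epsilon_j\gamma_j$.

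The cells are the preimages of these cones. Hence they form a polyhedral complex, and no wall meets the interior of a two-dimensional cell. A cell may be empty, and for special $c$ it may have dimension $0$ or $1$.

\begin{lem}
\label{lem:adjacent}
Let $E$ be an edge of a two-dimensional cell $\fu_\bs$, and let $J$ be the set of $j$ such that $\ell_{\gamma_j}$ vanishes on $E$. Then $m=m_{\gamma_j}$ and $\epsilon=\epsilon_j$ do not depend on $j\in J$. Mutating once at each $j\in J$ gives a two-dimensional cell on the other side of $E$. At $t_i=1$ the wall function along $E$ is $(1+\zeta^{\epsilon m})^{|J|}$.
\end{lem}

\begin{proof}
The functions $\ell_{\gamma_j}$ with $j\in J$ have primitive linear parts and define the same half-plane, so they are equal. Their value at $0$ has sign $\epsilon_j$. The mutations at indices in $J$ therefore commute, and the $2^{|J|}$ cones they produce cover a neighbourhood of the image of any interior point of $E$.
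\end{proof}

Suppose that $c$ is generic. Then the map $\gamma\mapsto m_\gamma$ is injective on the classes with $\ell_\gamma(x)=0$, for each $x$. So every non-empty cell is two-dimensional, and $|J|=1$ in Lemma~\ref{lem:adjacent}. In particular each edge has a class $\epsilon_j\gamma_j$ and a weight.

\begin{lem}
\label{lem:vertex}
Let $c$ be generic and let $x$ be a vertex of a cell. Near $x$ the diagram $\fD(c)$ is generated by two lines carrying binomials, whose classes $\alpha,\beta$ have primitive velocities. These classes depend only on the corresponding cone of the cluster complex.
\end{lem}

\begin{proof}
Consider first the cluster scattering diagram whose initial seed is the seed of the cell. There the point corresponding to $x$ has two zero coordinates, and the rest are positive. Only walls whose classes are supported on these two indices pass through it, so the germ has the stated form.

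Now mutate back to the standard seed, using \cite[Theorem~1.24]{GHKK}. A mutation at $i$ acts linearly near the point, unless the point lies on the $i$th initial hyperplane. In that case this hyperplane is one of the two incoming walls. The mutation then acts on the germ, up to a linear map, as a mutation in rank two. In either case the form of the germ is preserved.
\end{proof}

We call the rays leaving $x$ the \emph{fan} at $x$. It is described by \cite[Theorem~1]{GL} together with the change of lattice in \cite[\S1.2]{GL}. Put $s=|m_\alpha\wedge m_\beta|$ and
\[
\alpha_1=\alpha,\qquad\alpha_2=s\alpha+\beta,\qquad\alpha_{j+1}=s\alpha_j-\alpha_{j-1},
\]
and define $\beta_j$ symmetrically. If $s=1$ the fan consists of the rays $\alpha_1$, $\alpha_2=\beta_2$ and $\beta_1$. If $s\ge2$ the rays $\alpha_j$ and $\beta_j$ approach the two sides of a closed cone $C_x$, which is a single ray when $s=2$. All other rays of the fan lie in $C_x$, and $C_x$ lies in the closure of the fan. We put $C_x=\varnothing$ when $s=1$. By induction, consecutive rays satisfy
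\begin{equation}
\label{eq:growth}
|m_{\alpha_j}\wedge m_{\alpha_{j+1}}|=s,\qquad w(\alpha_{j+1})\ge\max(1,s/2)\,w(\alpha_j).
\end{equation}

We also need to know what happens when many walls cross a single line. We suppress the parameters $t_i$.

\begin{lem}
\label{lem:refraction}
Let $m$ be primitive. Suppose that a wall with velocity $\pm m$ and function $f=(1+\zeta^{\pm m})^k$ arrives at $b$, and that the velocity $m'$ of every other wall arriving at $b$ satisfies $m'\wedge m>0$. Let $A$ be the ordered product of these other walls, and let $\Theta(\zeta^u)=\zeta^uf^{u\wedge m}$.

Then the first wall continues with function $f$, and the ordered product of the other walls leaving $b$ is $\Theta A\Theta^{-1}$. Their velocities are sums of vectors $m'\pm jm$ with $0\le j\le k\,m'\wedge m$.
\end{lem}

\begin{proof}
Conjugation by $\Theta$ takes the Hamiltonian $\zeta^{m'}$ to $\zeta^{m'}f^{m'\wedge m}$. Hence $A'=\Theta A\Theta^{-1}$ is an ordered product of rays with the stated velocities, all on one side of the line. The identity $A'\Theta=\Theta A$ expresses consistency at $b$, and consistency determines the outgoing walls.
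\end{proof}

\section{Gluing cells}
\label{sec:gluing}

In this section we prove Theorem~\ref{thm:plane}. Until the final proof we assume that $c$ is generic. A constant is called \emph{uniform} if one value works for all generic $c$ in a given compact subset of $\R^n_{>0}$.

We first show that added rays cannot approach the origin from far away.

\begin{lem}
\label{lem:return}
For each $\rho>0$ there is a uniform constant $R$ with the following property. If an added ray passes through $x$ and afterwards meets the disc of radius $\rho$ about $0$, then $|x|\le R$.
\end{lem}

\begin{proof}
Enlarge $\rho$ so that every initial line meets the disc. At a point $y$ of a wall, let $\theta\in(0,\pi)$ be the angle between $-y$ and the velocity. The line spanned by the wall has distance $|y|\sin\theta$ from $0$. Along the wall, $\theta$ increases by the angle swept out at $0$.

Choose $R>\rho$ so large that the initial lines are disjoint outside the disc of radius $R$, and that $\eta=2^{n+1}\arcsin(\rho/R)$ satisfies $\eta<\pi/4$ and $\cot\eta\ge2|m_i|^2$ for all $i$. Call an added ray \emph{bad} if its line meets the disc of radius $\rho$, and its initial point $b$ satisfies $|b|>R$ and $\theta<\pi/2$. If the lemma fails, there is a bad ray. Discard all walls of greater weight. Among the finitely many remaining bad rays choose one with $|b|$ maximal.

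We trace a path backwards from this ray along added rays. Suppose we have reached the initial point $y$ of a ray, with $|y|>R$ and with angle $\theta\le\eta$. If an added ray arrives at $y$ with angle at most $\theta$, we follow it backwards.

Otherwise (D1) shows that an initial line $\{\ell_i=0\}$ passes through $y$ with angle $\theta_i\le\theta$. All added rays arriving at $y$ cross this line from left to right, so Lemma~\ref{lem:refraction} applies. In particular $\theta>\theta_i$. The shear $u\mapsto u+(u\wedge m_i)m_i$ increases the cotangent of the angle between $u$ and $m_i$ by $|m_i|^2$. Hence some added ray arrives with an angle $\theta'$ such that
\[
\cot(\theta'-\theta_i)\ge\cot(\theta-\theta_i)-|m_i|^2\ge\tfrac12\cot(\theta-\theta_i).
\]
This gives $\theta'\le2\theta$. We follow this ray backwards, and call the step a \emph{jump} at $i$.

Up to the $(n+1)$st jump all angles are at most $\eta$, so the traced path moves away from $0$. It sweeps out a total angle of at most $\eta$. There are finitely many rays, so $n+1$ jumps do occur, and two of them are at the same index $i$.

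In the direction of travel, the path leaves the line $\{\ell_i=0\}$ on its right at one of these jumps, and reaches it from the left at the other. In between it reaches the line from the right, at a point where its angle $\theta$ is less than the angle $\theta_i$ of the line. Since the swept angle is at most $\eta$, we have $\theta_i\leq2\eta<\pi/2$ at this point. So the ray followed there spans a line closer to $0$ than $\{\ell_i=0\}$. This ray is bad, and it starts further out than $b$, a contradiction.
\end{proof}

Fix $M\ge\max c_i$. Call a wall or an edge \emph{light} if its weight is at most $M$, and \emph{heavy} otherwise. Let $\Omega_M$ be the union of the cells which can be reached from $\fu_0$ by crossing light edges.

\begin{lem}
\label{lem:finite}
There is a uniform bound, depending on $M$, on the length of a sequence of distinct cells in which consecutive cells share a light edge. In particular the seeds of the cells of $\Omega_M$ lie in a finite set which can be chosen uniformly.
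\end{lem}

\begin{proof}
List the light walls as $\fd_1,\dots,\fd_K$ in order of weight. Call a point \emph{special} if it lies on two distinct lines spanned by light walls. There are at most $K^2$ special points, and by (D1) they include the initial points of the light rays.

Draw a simple polygonal path through the given cells which avoids the special points and crosses each shared edge once, at an interior point. Any wall which meets the path runs along one of these edges, since otherwise it would enter the interior of a cell.

The initial point of $\fd_j$, if it has one, lies on an earlier wall. By induction, each component $U$ of the complement of $\fd_1\cup\dots\cup\fd_{j-1}$ is convex, and $\fd_j$ either misses $U$ or cuts across it completely. Arguing by induction on $j$, it is enough to bound the number of times that a subpath contained in $U$ crosses $\fd_j$.

Let $y_1,\dots,y_q$ be the successive crossings and let $\Lambda$ be the line spanned by $\fd_j$. The arc from $y_i$ to $y_{i+1}$ and the segment $[y_i,y_{i+1}]$ bound a closed disc $\Delta_i$. These discs lie alternately on the two sides of $\Lambda$.

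We claim that each $\Delta_i$ contains a special point. Suppose that a disc bounded by an arc of the path and a segment of a light wall contains none. If the arc crosses a light wall between its ends, that wall can neither start in the disc nor cross the segment. It therefore cuts off a disc of the same kind with fewer crossings. So we may assume that the arc lies in one cell. This cell then has two edges on one line, which is absurd.

Next suppose that $y_{i-1}$ and $y_{i+1}$ lie on the same side of $y_i$ in $\Lambda$. The edge containing $y_i$ has an endpoint $x$ which is interior to both $[y_{i-1},y_i]$ and $[y_i,y_{i+1}]$. By Lemma~\ref{lem:vertex} some wall leaves $x$ transversally to $\Lambda$. It enters $\Delta_{i-1}$ or $\Delta_i$. As it is straight and unbounded, it must leave this disc through the path. So it runs along a light edge, and $x$ is special.

There are at most $2K$ such indices $i$. Between them the points $y_i$ are monotone along $\Lambda$. The corresponding discs then meet only in points of the path, so they contain distinct special points. Hence $q\le(2K+1)K^2+1$.
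\end{proof}

\begin{prop}
\label{prop:close}
Let $|p|<\rho$, and let $R$ be as in Lemma~\ref{lem:return}. Then either $p\in\Omega_M$, or the distance from $p$ to the fan at some vertex of a cell of $\Omega_M$ is at most $2\rho R/M$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:finite} the conclusion is a closed condition on $p$. So we may assume that $p$ lies on none of the lines $\{\ell_\gamma=0\}$, and that the line $\R p$ contains no vertex. Suppose that $p\notin\Omega_M$.

Consider the \emph{boundary edges}, those belonging to exactly one cell of $\Omega_M$. There are finitely many, they are all heavy, and an even number of them meet at each vertex. The segment $[0,p]$ crosses an odd number of them.

Call a boundary edge of class $\gamma$ \emph{inner} if $\ell_\gamma(p)<0$. Since $\ell_\gamma(0)>0$, this means that its line crosses $[0,p]$. Let $G$ be the graph formed by the parts of the inner edges in the half-plane $\{x:x\wedge p\ge0\}$. Walls travel anticlockwise, so each point of $G$ lies on an added ray which goes on to cross $[0,p]$. By Lemma~\ref{lem:return}, $G$ lies in the disc of radius $R$.

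The finite graph $G$ has an odd number of ends on $\R p$. So it has a vertex $x$ of odd degree with $x\wedge p>0$. At $x$ there are therefore two heavy edges whose classes satisfy
\[
\ell_\gamma(p)<0<\ell_{\gamma'}(p).
\]
The vectors $m_\gamma$, $m_{\gamma'}$ and $p-x$ lie in the half-plane $\{u:x\wedge u>0\}$. It follows that $p-x$ lies strictly between $m_\gamma$ and $m_{\gamma'}$.

If $p\in C_x$ we are done. Otherwise, after exchanging $\alpha$ and $\beta$ if necessary, $p$ lies in the sector between two consecutive rays $\alpha_j$ and $\alpha_{j+1}$ of the fan. One of $\gamma,\gamma'$ is among $\alpha_1,\dots,\alpha_j$, so $w(\alpha_j)>M$ by \eqref{eq:growth}. Both $\ell_{\alpha_j}$ and $\ell_{\alpha_{j+1}}$ vanish at $x$, and hence
\[
\big|w(\alpha_j)\,\ell_{\alpha_{j+1}}(p)-w(\alpha_{j+1})\,\ell_{\alpha_j}(p)\big|=s\,(x\wedge p)\le s\rho R .
\]
The numbers $\ell_{\alpha_j}(p)$ and $\ell_{\alpha_{j+1}}(p)$ have opposite signs, and $w(\alpha_{j+1})\ge sM/2$. Thus $|\ell_{\alpha_j}(p)|\le2\rho R/M$. Since $|m_{\alpha_j}|\ge1$, the point $p$ is within $2\rho R/M$ of the line $\{\ell_{\alpha_j}=0\}$, and so of the boundary of the sector.
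\end{proof}

The diagrams which come from polygons are not generic, so we now pass to a limit. We use the theorem of Caldero--Keller that the seeds with acyclic quiver form a connected subgraph of the exchange graph \cite[Corollary~4]{CK}. For quivers the exchange graph does not depend on the coefficients~\cite{CKLP}. The theorem therefore also applies when we mutate only at a subset of the indices.

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Let $c$ be arbitrary, and let $p$ be a point at distance $\delta>0$ from the support of $\fD(c)$. Choose generic parameters $c'$ tending to $c$, a radius $\rho>|p|$, and $M>\max c_i$ with $2\rho R/M<\delta$. Apply Proposition~\ref{prop:close} to each $\fD(c')$.

Suppose that the second alternative holds infinitely often. By Lemmas~\ref{lem:finite} and~\ref{lem:vertex} we may assume that the classes $\alpha,\beta$ are fixed. The fans are then translates of one another, and their vertices converge. By (D2) the limiting fan lies in the support of $\fD(c)$. This contradicts the choice of $M$.

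So, along a subsequence, $p$ lies in the cell of a fixed seed $\bs$, and this cell is reached from $\fu_0$ across edges by a fixed sequence of mutations. In the limit $p\in\fu_\bs$. If one of the inequalities defining $\fu_\bs$ were an equality at $p$, then $p$ would be a limit of boundary points of these cells. By (D2) it would lie on a wall. Hence $\fu_\bs$ is two-dimensional and contains $p$ in its interior. This proves the first assertion.

Every two-dimensional cell arises in this way. It is therefore joined to $\fu_0$ by a sequence of mutations in which each mutated index $i$ has $\ell_{\gamma_i}=0$ at some point of the current cell. Indeed this holds for the parameters $c'$, and solvability of a system of linear inequalities is a closed condition on its constant terms. Some cells in the sequence may have become degenerate, and we now remove them.

Take two cells of positive dimension in the sequence with no such cell between them. The intermediate cells, if there are any, are all the same point. So the two cells contain a common point $x$, and the mutations between them are at indices in $J=\{j:\ell_{\gamma_j}(x)=0\}$. These mutations do not change $J$.

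For each of the two seeds the cell contains a segment starting at $x$. Hence the vectors $m_{\gamma_j}$ with $j\in J$ lie in a closed half-plane, and the quiver on $J$ with matrix $(m_{\gamma_j}\wedge m_{\gamma_l})$ is acyclic. By the Caldero--Keller theorem we can join the two seeds by mutations in $J$ through acyclic quivers. A mutation between acyclic quivers is at a source or sink $i$, since any other mutation creates an oriented triangle. Then $m_{\gamma_j}\wedge m_{\gamma_i}$ has the same weak sign for all $j\in J$. So the cells before and after the mutation both contain a segment of $\{\ell_{\gamma_i}=0\}$ starting at $x$.

We may therefore assume that each mutation in the sequence has $\ell_{\gamma_i}=0$ along a segment of the current cell. A one-dimensional cell in the sequence is then a face of both its neighbours. After deleting these cells, consecutive cells either coincide or share an edge.
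\end{proof}

\section{The affine manifold $B_P$}
\label{sec:affine}

Fix a Fano polygon $P$. For each edge $e=[v,v']$ choose an interior point $x_e$, and let $S_e(u)=u+k_e(u\wedge m_e)m_e$. Note that $S_ev=v'-a_em_e$.

\begin{construction}
\label{cons:B}
For each $e$ remove from $\R^2$ the interior of the wedge $x_e+\R_{\ge0}v+\R_{\ge0}S_ev$, and glue its two sides by $x_e+u\mapsto x_e+S_eu$. The result is the affine manifold $B_P$. It is homeomorphic to $\R^2$ and has a singularity of multiplicity $k_e$ at $x_e$. The polygon $P$ and the half-lines $\R_{\ge1}v$ through its vertices define a polyhedral decomposition $\sP$.
\end{construction}

The unbounded edges of $\sP$ are all parallel exactly when $P$ is a T-polygon. For reflexive $P$ we recover the manifold attached in~\cite{CPS,Graefnitz} to a del Pezzo surface with a smooth anticanonical curve, with the singular points on each edge brought together. For $P=\conv\{(1,0),(0,1),(-1,-1)\}$ we recover the manifold of~\cite{Prince}.

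Let $\varphi$ be the function equal to $(x\wedge m_e)/r_e$ on the cone over $e$. It descends to a proper function on $B_P$ which is convex along straight lines, and $P=\{\varphi\le1\}$. We use the polarisation $H[\varphi-1]_+$, where $H$ is the least common multiple of the $r_e$. The power of the deformation parameter in each monomial below is determined by the exponent, so we set this parameter to $1$.

As in \cite[\S6]{Prince} and~\cite{Graefnitz}, the structure $\sS$ is built as follows. Two rays leave each $x_e$, with velocities $\pm m_e$ and functions $(1+\zeta^{\pm m_e})^{k_e}$. Wherever rays meet, outgoing rays are added to restore consistency. Every ray has $d\varphi(u)\ge0$ on its velocity $u$, with strict inequality outside $P$, where its \emph{order} is $H\,d\varphi(u)$. The parts of rays of order at most $k$ form a finite set $\sS[k]$.

Let $\fD_P$ be the diagram of \S\ref{sec:plane} whose initial lines are $k_e$ copies of $\{m_e\wedge x+r_e=0\}$ for each $e$, with all $t_i=1$. To compare it with $\sS$, introduce the disjoint \emph{cuts} $\Gamma_e=x_e-\R_{\ge0}m_e$ in $\R^2$.

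\begin{lem}
\label{lem:Psi}
There is a homeomorphism $\Psi\colon\R^2\to B_P$ which is the identity on $P$ and is locally an integral affine isomorphism away from the cuts. When the preimage of a straight line crosses $\Gamma_e$ from left to right, its velocity changes by $S_e$.
\end{lem}

\begin{proof}
Let $e^-$ and $e$ be the edges which end and start at a vertex $v$. The sectors $v-\R_{\ge0}m_{e^-}-\R_{\ge0}m_e$ tile the closure of $\R^2\setminus P$. On such a sector, let $\Psi(v+u)$ be the position at time $1$ of the straight path in $B_P$ which leaves $v$ with velocity $u$. A path which runs along an edge of $P$ is continued through the singular point. By convexity $\varphi$ is non-decreasing along these paths.

We check that the paths exist for all time. Suppose one enters the unbounded cell of $\sP$ over $e=[v,v']$ through $\R_{\ge1}v'$, with velocity $u$, and put $\sigma=u\wedge v'>0$. In the chart at $v'$ the other unbounded edge is $v+\R_{\ge0}S_ev$, on which $x\wedge v'\ge1$. So crossing the cell takes time at least $1/\sigma$. The next value of $\sigma$ is $u\wedge S_ev=\sigma-a_e\,u\wedge m_e\le\sigma$. Hence only finitely many cells are crossed in finite time.

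The maps on the sectors glue to a local homeomorphism. Its transition across $\Gamma_e$ is constant along $\Gamma_e$, and equals $S_e$ near $x_e$. For unit vectors $u$ the convex functions $\tau\mapsto\varphi(\Psi(v+\tau u))$ start at $1$, and exceed $1$ once $\tau$ exceeds the diameter of $P$. By compactness they tend to infinity uniformly in $u$. So $\Psi$ is proper. It is therefore a covering of the simply connected space $B_P$, and hence a homeomorphism.
\end{proof}

\begin{prop}
\label{prop:compare}
Pull back $\sS$ by $\Psi$, and replace the function $(1+\zeta^{-m_e})^{k_e}$ on each cut $\Gamma_e$ by $(1+\zeta^{m_e})^{k_e}$. The result is equivalent to $\fD_P$. The map $\Psi$ identifies the wall-crossing maps of the two diagrams, and the functions of $\sS$ have non-negative coefficients.
\end{prop}

\begin{proof}
Cuts with $k_e=0$ can be ignored. Crossing the ray along $\Psi(\Gamma_e)$ and then applying $S_e$ gives
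\begin{equation}
\label{eq:slide}
\zeta^u\longmapsto\zeta^{S_eu}(1+\zeta^{-m_e})^{k_e\,u\wedge m_e}=\zeta^u(1+\zeta^{m_e})^{k_e\,u\wedge m_e},
\end{equation}
which is the wall-crossing map of the corresponding initial lines of $\fD_P$.

We claim that every other ray of $\sS$ pulls back to a union of segments, none of which runs along a cut, and each of which has a class. By this we mean that it lies on $\{\ell_\gamma=0\}$ and has velocity $m_\gamma$, for some non-zero $\gamma\in\Z^n_{\ge0}$. This holds where the rays leave the points $x_e$, and it is preserved by scattering away from the cuts.

Suppose that such a segment arrives at a point of $\Gamma_e$. Since $x_e\in P$ we have $\ell_\gamma(x_e)\ge0$, which gives $m_\gamma\wedge m_e\ge0$. The inequality is strict because the segment does not run along the cut. So Lemma~\ref{lem:refraction} applies at this point of $B_P$, with the lower sign. By \eqref{eq:slide}, the pullbacks of the outgoing rays are those given by Lemma~\ref{lem:refraction} with the upper sign. They are transverse to the cut, and they have classes. This proves the claim by induction. It also shows that the modified pullback $\fD'$ is consistent along the cuts, and it is consistent elsewhere because $\sS$ is.

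Weights are now positive integers. Segments of bounded weight have bounded velocity, and so have bounded order on compact sets. Thus $\fD'$ is locally finite in each weight.

Suppose that $\fD'$ and $\fD_P$ agree in weights below $w$. The walls of weight $w$ and velocity $m$ lie on the line $\{x\wedge m=w\}$. Along this line take the coefficient of $\zeta^m$ in the logarithm of the wall function. By consistency, the difference between its values for $\fD'$ and for $\fD_P$ is constant. Far back along the line, $\fD_P$ has no added ray of this weight. If the constant were non-zero, walls of $\fD'$ other than the cuts would therefore cover a backward half-line. This is impossible, since $\varphi\circ\Psi$ is proper and is non-decreasing along such walls. So $\fD'$ and $\fD_P$ agree in all weights.
\end{proof}

We now recall the superpotential from~\cite{CPS}. A \emph{broken line} comes from infinity in an unbounded cell of $\sP$, carrying $z^v$, where $v$ is the primitive direction of an unbounded edge of that cell. While it carries a multiple of $z^\nu$ it has velocity $-\nu$. When it crosses a ray, its monomial is replaced by one term of the image under wall-crossing. The series $W_p$ is the sum of the final monomials of the broken lines ending at $p$. It is defined for \emph{general} $p$, that is, away from a countable union of line segments which includes the rays and the edges of $\sP$.

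A term $z^\nu$ of $W_p$ has order $H$ if $p\in P$, and order $H(1-d\varphi(\nu))$ otherwise. By \cite[\S4, Lemmas~4.7 and~4.9]{CPS}, the part of $W_p$ of order at most $k$ is a finite sum. It is locally constant away from $\sS[k]$ and the edges of $\sP$, and it transforms by wall-crossing. The series $W_p$ has no constant term, and its coefficients are non-negative by Proposition~\ref{prop:compare}.

The next lemma extends the computation of the central chamber in~\cite{CPS}.

\begin{lem}
\label{lem:central}
For general $p\in P$ the series $W_p$ is a Laurent polynomial with Newton polygon $P$ and vertex coefficients $1$.
\end{lem}

\begin{proof}
Evaluate $d\varphi$ on the velocity of a broken line. The value starts at $-1$ and never decreases. It increases strictly when the broken line crosses a half-line $\R_{\ge0}v$ through a vertex, or bends outside $P$. So if $p$ lies in the cone over $e$, every exponent of $W_p$ satisfies $\nu\wedge m_e\le r_e$. Since $W_p$ is the same for all general $p\in P$, its exponents lie in $P$.

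Now take $p$ close to $v$ in the cone over $e=[v,v']$. A broken line with final exponent $v$ has constant value $-1$. So it stays in this cone and can bend only on $e$, which it crosses between $v$ and $x_e$. In the chart at $v$ its initial exponent is $v$ or $v+a_em_e$, and a bend adds a positive multiple of $m_e$. Hence only the straight broken line with exponent $v$ contributes.
\end{proof}

\section{Proof of Theorems \ref{thm:chambers} and \ref{thm:potential}}
\label{sec:proof}

Define the chambers to be the images under $\Psi$ of the two-dimensional cells of $\fD_P$, and let $V$ be their union. The cuts with $k_e>0$ are walls, so $\Psi$ gives an affine chart on each chamber. We work in these charts.

\begin{proof}[Proof of Theorem~\ref{thm:chambers} and Theorem~\ref{thm:potential}(1)]
Parts (1) and (3) of Theorem~\ref{thm:chambers} follow from Theorem~\ref{thm:plane}, Lemma~\ref{lem:adjacent} and Proposition~\ref{prop:compare}. In particular $W_p$ has a constant value $W_\fu$ on each chamber. By Lemma~\ref{lem:central}, $W_{\fu_0}$ is a Laurent polynomial with Newton polygon $P$.

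Let $\fu$ and $\fu'$ be adjacent, and suppose that $W_\fu$ is a Laurent polynomial. With the notation of Lemma~\ref{lem:adjacent}, put $k=|J|$ and $f=(1+z^{-\epsilon m})^k$. Write $W^{(h)}$ for the sum of the terms of $W$ with $\nu\wedge m=h$. Wall-crossing gives
\[
W_{\fu'}^{(-h)}=f^hW_\fu^{(-h)}\qquad\text{and}\qquad f^hW_{\fu'}^{(h)}=W_\fu^{(h)}\qquad(h\ge0).
\]
All coefficients are non-negative, so the second identity forces $W_{\fu'}^{(h)}$ to be a finite sum. Thus $W_{\fu'}$ is a Laurent polynomial, and it is the image of $W_\fu$ under \eqref{eq:mutation}. By Theorem~\ref{thm:chambers}(1) every $W_\fu$ is a Laurent polynomial. We define $P_\fu$ to be its Newton polygon.

Comparing Lemma~\ref{lem:edges} with Definition~\ref{def:seed}, we see by induction that $P_\fu$ is Fano and that
\[
\bm(P_\fu)=\{m_{\gamma_1},\dots,m_{\gamma_n}\},
\]
where $(\gamma_1,\dots,\gamma_n)$ is the seed of $\fu$. Hence each edge of $\fu$ has the same inner normal as an edge of $P_\fu$.

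Suppose that $P$ is a T-polygon. Then so is $P_\fu$, so every edge direction of $P_\fu$ occurs in $\bm(P_\fu)$, and $\fu$ is bounded. Applied to the edges of $\fu_0=P$, the identities above show that $W_{\fu_0}$ is $P$-divisible. Lemmas~\ref{lem:central} and~\ref{lem:unique} give $W_{\fu_0}=f_P$, and therefore $W_\fu=f_{P_\fu}$ for all $\fu$.

Suppose in addition that $P$ is a triangle. Then there are exactly three distinct functions $\ell_{\gamma_j}$ in the seed of $\fu_0$. Crossing an edge mutates all copies of one function, so this remains true in every chamber. Thus $\fu$ and $P_\fu$ are triangles with the same inner normals. They differ by a translation and a positive scaling.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:potential}(2)]
Let $\pi_j$ be the constant term of $W_p^j$. It involves only terms of $W_p$ of order at most $jH$. Wall-crossing multiplies the part of normal degree $h$ by the $h$th power of the wall function, so it fixes the part of $W_p^j$ of normal degree zero. Hence $\pi_j$ does not depend on $p$.

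Suppose that $p\notin V$ and that $W_p$ is a Laurent polynomial. We first show that $0$ is interior to its Newton polygon.

Let $g$ be a Laurent polynomial with positive coefficients whose Newton polytope has dimension $d$ and contains $0$ in its relative interior. Rescale the variables so that the minimum $T$ of $g$ on the positive real torus is attained at $1$. Then $g/T$ generates a random walk with mean zero. By the local limit theorem \cite[\S7]{Spitzer}, the constant term of $g^j$ lies between positive multiples of $T^jj^{-d/2}$ for all large $j$ divisible by the period of the walk. Applying this to $W_{\fu_0}$, we see that $\pi_j$ has this growth with $d=2$.

In particular the Newton polygon of $W_p$ contains $0$. Only the smallest face containing $0$ contributes to $\pi_j$. Applying the estimate to the terms on this face shows that it has dimension two, as required.

Let $k$ be at least the order of every term of $W_p$. Choose a disc $D$ about $p$ which misses $\sS[k]$ and the edges of $\sP$. For general $q\in D$ the series $W_q$ agrees with $W_p$ up to order $k$, so $W_q-W_p$ has non-negative coefficients. Suppose it has a term $z^\nu$. Some positive multiple of $-\nu$ is a sum of exponents of $W_p$. So for some $j$ the constant term of $W_q^j$ is strictly larger than that of $W_p^j$. Both equal $\pi_j$, a contradiction. Thus $W_q=W_p$ for all general $q\in D$.

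By Theorem~\ref{thm:chambers}(3) some ray meets $D$. Let $l$ be its order there. Choose a point of this ray in $D$ which is not a joint of $\sS[k+l]$, and let $f$ be the wall function at that point. Then $f$ has non-negative coefficients and a non-constant term of order at most $l$. Grade $W_p$ by the normal to the ray. Since its Newton polygon is two-dimensional, it has a non-zero part $W_p^{(h)}$ with $h\neq0$. The superpotential equals $W_p$ on both sides of the ray, so
\[
f^{|h|}W_p^{(h)}\equiv W_p^{(h)}
\]
modulo terms of order greater than $k+l$. This is impossible, because all coefficients are non-negative.
\end{proof}

\begin{example}
\label{ex:F1}
Let $P=\conv\{(1,0),(1,1),(0,1),(-1,-1)\}$, the polygon of the blow-up of $\PP^2$ in a point. In coordinates $(x_1,x_2)$ the functions $\ell_i$ are
\[
1-x_1,\qquad 1-x_2,\qquad 1+2x_1-x_2,\qquad 1-x_1+2x_2 .
\]
Crossing the edge on $\{x_2=1\}$ replaces them by
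\[
2-x_1-x_2,\qquad x_2-1,\qquad 1+2x_1-x_2,\qquad 2-x_1+x_2 .
\]
The last inequality is redundant, and the new chamber $\fu$ is the triangle with vertices $(0,1)$, $(1,1)$ and $(\frac13,\frac53)$. The superpotential changes from $z_1+z_2+z_1z_2+(z_1z_2)^{-1}$ to
\[
W_\fu=z_1+z_2+z_2^{-1}+(z_1z_2)^{-1},
\]
so $P_\fu$ is a quadrilateral.
\end{example}

\end{document}
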